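# Absence of bound states for molecules with many electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ electrons in the field of fixed nuclei and prove that for large $N$ the Hamiltonian has no eigenvalues at all: none below, at the edge of, or inside its essential spectrum. If the nuclei have total charge $Z\ge1$ and lie in a ball of radius $D$, then an eigenvalue can exist only for
$$N\le C\bigl(Z+Z^{7/6}D^{1/2}\bigr),$$
with an absolute constant $C$. A result of this kind was known for a single nucleus (Lenzmann and Lewin). We also show that an arbitrary locally square integrable potential with a Coulomb-like tail retains, in time average, a bounded number of electrons, whatever the initial state.

## 1. Introduction

Let $V$ be a real function on $\mathbb R^3$. Consider in $L^2(\mathbb R^{3N})$ the operator
$$H_N=\sum_{j=1}^N\bigl(-\Delta_j+V(x_j)\bigr)+W_N,\qquad W_N=\sum_{i<j}\frac1{|x_i-x_j|}.\tag{1.1}$$
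The main example is a *molecule*:
$$V(x)=-\sum_{k=1}^M\frac{z_k}{|x-a_k|},\qquad z_k>0,\quad |a_k|\le D,\quad Z=\sum_kz_k.\tag{1.2}$$
Wave functions may carry spin indices, on which $H_N$ does not act. We impose no symmetry, except in the *fermionic case*, where $H_N$ is restricted to $\bigwedge^NL^2(\mathbb R^3;\mathbb C^2)$.

**Definition 1.1.** A *bound state* is a normalized eigenfunction of $H_N$. Its eigenvalue may belong to the essential spectrum.

Our goal is to show that a molecule has no bound states when $N$ is large. We do this for all potentials satisfying, for some $L_0\ge1$,
$$V\in L^2_{\rm loc}(\mathbb R^3)\cap C^1(\{|x|\ge L_0\}),\qquad \sup_{|x|\ge L_0}|x|^2|\nabla V(x)|<\infty.\tag{1.3}$$
Such potentials belong to $L^2+L^\infty$, so Kato's theorem gives the following.

**Proposition 1.2.** *Under (1.3) the operator $H_N$ is self-adjoint on $H^2(\mathbb R^{3N})$ and bounded below. If $\Psi_0\in H^2$, then $\Psi(t)=e^{-itH_N}\Psi_0$ belongs to $C(\mathbb R;H^2)\cap C^1(\mathbb R;L^2)$ and is bounded in $H^2$.*

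**Remark 1.3.** (i) The bottom of the spectrum is well understood. Ruskai [15] and Sigal [16] proved that the discrete spectrum disappears for large $N$. Lieb [6] showed that a molecule has no ground state if $N\ge2Z+M$; for atoms see also [7, 11]. A recent preprint [12] obtains the bound $N\le Z+CM$ for fermions and $z_k\ge1$, provided the ground state energy lies strictly below the essential spectrum. These results use minimality of the energy and do not apply to embedded eigenvalues.

(ii) Froese and Herbst [2] excluded positive eigenvalues for every $N$. Negative embedded eigenvalues can occur, for instance because of symmetry.

(iii) The closest result is that of Lenzmann and Lewin [4]. For an *atom* ($M=1$) they proved that there are no bound states if $N\ge4Z+1$, and that the long-time average of the number of electrons in any ball is at most $4Z+1$. Their proof needs the singularity of $V$ to sit at the centre of a radial weight. For $M\ge2$ we know of no earlier result excluding bound states for any $N$. See [5] for a survey of open questions in this area.

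The main results are Theorems 4.3 and 4.4 and Corollary 4.5. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_r=\{|x|<r\}$. The inner product $(\cdot,\cdot)$ is antilinear in its first argument.

## 2. Virial identity

For $f:\mathbb R^3\to\mathbb R$ put
$$A_j=\nabla f(x_j)\cdot\nabla_j+\tfrac12\Delta f(x_j),\qquad A=\sum_jA_j,\qquad k_f(x,y)=\frac{(\nabla f(x)-\nabla f(y))\cdot(x-y)}{|x-y|^3}.\tag{2.1}$$

### 2.1. Toy-model: one nucleus

We first recall the argument of [4] informally; nothing in this subsection is used in the proofs. Let $V=-Z/|x|$ and $f=|x|^3/3$. In a bound state the mean value of $[H_N,A]$ vanishes. The kinetic energy contributes a non-negative term, each pair of electrons contributes $k_f\ge\frac12$, and the nucleus contributes $-\nabla f\cdot\nabla V=-Z$ per electron. Hence $N(N-1)/4\le NZ$.

For a nucleus at a point $a$ with $\nabla f(a)\ne0$, the term $\nabla f\cdot\nabla V$ has a singularity $|x-a|^{-2}$ of both signs. It is as strong as the kinetic energy, and its coefficient is not small. One cannot simply remove it: if $f$ is convex and $\nabla f$ vanishes at all nuclei, then $f$ is constant on their convex hull, and no information is obtained there.

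We therefore treat two zones separately. Far from the nuclei we use a cubic weight which is constant near them. Near the nuclei we use a family of weights with a moving centre. This family bounds the density pointwise, and that bound controls the singular term.

### 2.2. General case

**Definition 2.1.** A function $f\in C^\infty(\mathbb R^3)$ is *admissible* if it is convex and its derivatives of orders $1,\dots,4$ are bounded.

For admissible $f$ we have $0\le k_f\le C|x-y|^{-1}$, and $A$ is antisymmetric on $H^1$.

**Proposition 2.2.** *Let $f$ be admissible and $\Psi\in H^2$. Then*
$$
\begin{aligned}
2\operatorname{Re}(H_N\Psi,A\Psi)={}&\sum_j\int\Bigl(2f''(x_j)\nabla_j\Psi\cdot\overline{\nabla_j\Psi}-\tfrac12\Delta^2f(x_j)|\Psi|^2\Bigr)\\
&+\sum_{i<j}\int k_f(x_i,x_j)|\Psi|^2+\sum_j2\operatorname{Re}\bigl(V(x_j)\Psi,A_j\Psi\bigr).
\end{aligned}\tag{2.2}
$$

*Proof.* All terms are continuous in $H^2$, so we may take $\Psi\in C_0^\infty$. The first line is the usual result of integrating $2\operatorname{Re}(-\Delta\Psi,A\Psi)$ by parts. For the other terms we use
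$$2\operatorname{Re}\bigl(\overline\Psi A_l\Psi\bigr)=\operatorname{div}_l\bigl(\nabla f(x_l)|\Psi|^2\bigr).\tag{2.3}$$
Integrating (2.3) against $V(x_j)$ with $j\neq l$ gives zero. Integrating it against $|x_i-x_j|^{-1}\in W^{1,1}_{\rm loc}$ and summing over $l$ gives $\int k_f(x_i,x_j)|\Psi|^2$. ∎

Fix a normalized $\Psi_0\in H^2$ and $t>0$, and let $\Psi(s)=e^{-isH_N}\Psi_0$. For a function $G$ on $\mathbb R^{3N}$ define the mean value
$$\mathsf m(G)=\frac1t\int_0^t\!\!\int G\,|\Psi(s)|^2\,dx\,ds.$$
Define the averaged density $\rho$ and the averaged kinetic density $\tau$ on $\mathbb R^3$ by
$$\int\varphi\rho=\sum_j\mathsf m\bigl(\varphi(x_j)\bigr),\qquad \int\varphi\tau=\frac1t\int_0^t\sum_j\int\varphi(x_j)|\nabla_j\Psi(s)|^2\,dx\,ds.$$
Thus $\int\rho=N$. Let $P_f(V)$ be the average over $s\in[0,t]$ of the last sum in (2.2). It is linear in $V$. By (2.3),
$$P_f(V)=-\int\nabla f\cdot\nabla V\,\rho\tag{2.4}$$
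whenever $V$ is $C^1$ on $\operatorname{supp}\nabla f$ and is bounded there together with its gradient. Finally, put
$$\beta=\frac{2\sqrt N}{t}\,\sup_s\|\nabla\Psi(s)\|.\tag{2.5}$$
By Proposition 1.2, $\beta\to0$ as $t\to\infty$.

**Corollary 2.3.** *Let $f$ be admissible and $f''(x)\ge\mu(x)I$, where $\mu\ge0$. Then*
$$2\int\mu\tau-\frac12\int\Delta^2f\,\rho+\sum_{i<j}\mathsf m\bigl(k_f(x_i,x_j)\bigr)+P_f(V)\le\beta\,\|\nabla f\|_\infty.\tag{2.6}$$

*Proof.* Let
$$J(s)=\operatorname{Im}(\Psi(s),A\Psi(s))=\sum_j\operatorname{Im}\bigl(\Psi(s),\nabla f(x_j)\cdot\nabla_j\Psi(s)\bigr).$$
Then $|J|\le\sqrt N\,\|\nabla f\|_\infty\|\nabla\Psi\|$. By antisymmetry,
$$J(s')-J(s)=\operatorname{Im}\bigl(\Psi(s')-\Psi(s),\,A\Psi(s')+A\Psi(s)\bigr).$$
Proposition 1.2 therefore gives $J'=2\operatorname{Re}(H_N\Psi,A\Psi)$. Now average (2.2) over $[0,t]$. ∎

**Remark 2.4.** (i) If $\Psi_0$ is a bound state, then $\mathsf m$, $\rho$, $\tau$ and $P_f$ do not depend on $t$. Hence (2.6), and every estimate derived from it, holds with $\beta=0$.

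(ii) If $0\le\varphi\le1$ and $n=\int\varphi\rho$, then
$$\sum_{i\ne j}\mathsf m\bigl(\varphi(x_i)\varphi(x_j)\bigr)\ge n^2-n.\tag{2.7}$$
Indeed, with $S=\sum_j\varphi(x_j)$ the left side is at least $\mathsf m(S^2)-\mathsf m(S)$.

## 3. Estimates of the density

### 3.1. Far from the nuclei

Fix a smooth non-decreasing function $\vartheta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $L,R>0$ let
$$\theta(x)=\vartheta(|x|/L),\qquad v(x)=(1+|x|^2/R^2)^{-1}.\tag{3.1}$$
Below, $c_0>0$ is the absolute constant of Proposition A.2.

**Proposition 3.1.** *Let $V$ be $C^1$ on $\{|x|\ge L\}$, and let $Z_L:=\sup_{|x|\ge L}|x|^2|\nabla V|<\infty$. Then*
$$\frac14\sum_{i\ne j}\mathsf m\bigl(\theta(x_i)v(x_i)v(x_j)\bigr)\le Z_L\int\theta v\rho+\frac{c_0}L\int v\rho+\beta R^2.\tag{3.2}$$

*Proof.* Apply (2.6) with $\mu=0$ to the weight of Proposition A.2. For this weight $|\nabla f|=|x|^2\theta v$, so (2.4) gives $P_f(V)\ge-Z_L\int\theta v\rho$. The other terms are estimated by (A.3) and (A.4). ∎

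For a bound state we may take $\beta=0$ and let $R\to\infty$. Bounded convergence then gives:

**Corollary 3.2.** *Under the assumptions of Proposition 3.1, every bound state satisfies*
$$\Bigl(\frac{N-1}4-Z_L\Bigr)\int\theta\rho\le\frac{c_0N}L.\tag{3.3}$$

So, if $N$ is large, almost all electrons of a bound state lie in $B_{2L}$. No decay of the eigenfunction has been assumed.

### 3.2. Near the nuclei

Put
$$n=\int\langle x\rangle^{-2}\rho,\qquad T=\int\langle x\rangle^{-3}\tau.$$

**Proposition 3.3.** *Under (1.3) there is a constant $C$, depending only on $V$, such that*
$$n\le C(1+\beta^{1/2}),\qquad T+\|\rho\|_\infty\le C(1+\beta).\tag{3.4}$$

The proof uses the weights of Morawetz [10]. Their positivity for repulsive interactions goes back to Lavine [3]. For the resulting bound on the density at the centre of the weight, cf. [1, 9]; for the absorption of a potential term by such estimates, cf. [14].

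*Proof.* *Step 1: splitting the potential.* Let $\varepsilon>0$; it will be fixed in Step 4. Take $\zeta\in C_0^\infty(B_{2L_0})$ equal to $1$ on $B_{3L_0/2}$. Approximating $\zeta V$ in $L^2$ by a real function from $C_0^\infty(B_{2L_0})$, we obtain
$$V=V_1+V_2,\qquad \operatorname{supp}V_1\subset B_{2L_0},\quad\|V_1\|_2\le\varepsilon,\qquad |\nabla V_2|\le\kappa\langle x\rangle^{-2}.$$
Here $V_2$ is bounded and $C^1$, and $\kappa=\kappa(V,\varepsilon)\ge3$. Let
$$Y^2=\int V_1^2\rho.$$
This number is finite, because $V_1\in L^2(\mathbb R^3)$ and $\Psi(s)$ is bounded in $H^2$.

*Step 2: a bound uniform in the weight.* Let $f=(\delta^2+|x-b|^2)^{1/2}$, with arbitrary $b\in\mathbb R^3$ and $\delta>0$. By Proposition A.1(i) and Hardy's inequality, for every $\Phi\in H^1$,
$$\|A_j\Phi\|\le\|\nabla_j\Phi\|+\bigl\||x_j-b|^{-1}\Phi\bigr\|\le3\|\nabla_j\Phi\|.$$
Fix $\chi\in C_0^\infty(B_{3L_0})$ equal to $1$ on $B_{2L_0}$. Then
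$$\bigl|(V_1(x_j)\Psi,A_j\Psi)\bigr|=\bigl|(V_1(x_j)\Psi,A_j(\chi(x_j)\Psi))\bigr|\le3\,\|V_1(x_j)\Psi\|\,\|\nabla_j(\chi(x_j)\Psi)\|.$$
We sum over $j$, average in time and use the Cauchy–Schwarz inequality. This gives
$$|P_f(V_1)|\le c_1Y(T+n)^{1/2},$$
where $c_1$ depends only on $L_0$. Also $|P_f(V_2)|\le\kappa n$ by (2.4). Hence (2.6) becomes
$$2\int\mu\tau+4\pi(\phi_\delta*\rho)(b)+\sum_{i<j}\mathsf m\bigl(k_f(x_i,x_j)\bigr)\le Q,\tag{3.5}$$
where $\phi_\delta$ is the approximate identity of Proposition A.1 and
$$Q:=\beta+\kappa n+c_1Y(T+n)^{1/2}<\infty.\tag{3.6}$$
All three terms on the left of (3.5) are non-negative, and $Q$ does not depend on $b$ or $\delta$.

*Step 3: two choices of the weight.* Keeping only the second term of (3.5) and letting $\delta\to0$, we get
$$\|\rho\|_\infty\le Q/4\pi,\qquad\text{and so}\qquad Y\le\varepsilon Q^{1/2}.\tag{3.7}$$
Next take $b=0$ and $\delta=1$. By Proposition A.1(ii) and (2.7),
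$$2T+\tfrac14(n^2-n)\le Q.\tag{3.8}$$

*Step 4: absorption.* By (3.6), $n\le Q/3$. Then (3.8) gives $T+n\le\frac12Q+\frac98n\le Q$. Together with (3.7), this shows that the last term of (3.6) is at most $c_1\varepsilon Q$.

We fix $\varepsilon=1/(2c_1)$, which also fixes $\kappa$. Since $Q$ is finite,
$$Q\le2\beta+2\kappa n.$$
Now (3.8) yields $n^2\le(8\kappa+1)n+8\beta$, and therefore
$$n\le8\kappa+1+(8\beta)^{1/2},\qquad Q\le C(1+\beta).$$
The bounds for $\|\rho\|_\infty$ and $T$ follow from (3.7) and (3.8). ∎

## 4. Main results

### 4.1. From localization to energy

Proposition 3.3 holds for all states. For bound states of a molecule, an energy estimate gives a bound with explicit dependence on the charges and on the size.

In this subsection $V$ is given by (1.2), and we work either without symmetry or in the fermionic case. Let $E_N(z,a)$ be the bottom of the spectrum of $H_N$, with $E_0=0$, and let
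$$U=\sum_{k<l}\frac{z_kz_l}{|a_k-a_l|}.$$
We use three known results.

**(a)** (Froese–Herbst [2].) *For the potential (1.2), $H_N$ has no positive eigenvalues.*

Their theorem applies when each potential $u$ entering $H_N$ lies in $L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$ and the operators $u(1-\Delta)^{-1}$ and $(1-\Delta)^{-1/2}(x\cdot\nabla u)(1-\Delta)^{-1}$ are compact. For $u=|x-a|^{-1}$ we have $|x\cdot\nabla u|\le u+|a|u^2$. The hypotheses hold because $u(1-\Delta)^{-1/2}$ is bounded and $u(1-\Delta)^{-1}$ is compact.

**(b)** (Lieb [6].) *If $N\ge2Z+M$, then $E_N(z,a)=E_{N-1}(z,a)$.*

**(c)** (Lieb–Thirring [8].) *In the fermionic case $E_N(z,a)+U\ge-C\bigl(N+\sum_kz_k^{7/3}\bigr)$, with an absolute constant $C$.*

Let $\mathcal E$ be the largest binding energy of the molecule when the repulsion of the electrons is halved:
$$\mathcal E=-\inf_{N}\,\inf\operatorname{Spec}\bigl(H_N-\tfrac12W_N\bigr).\tag{4.1}$$

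**Proposition 4.1.** (i) *In all cases $\mathcal E\le Z^2(Z+\frac14)$.*

(ii) *In the fermionic case, if $Z\ge1$, then $\mathcal E\le CZ^{7/3}$.*

(iii) *In the fermionic case, if all $z_k\ge1$, then $\mathcal E\le2U+C\sum_kz_k^{7/3}$.*

*Here $C$ is an absolute constant.*

*Proof.* The substitution $x_j=2y_j$ gives $\mathcal E=-\frac14\inf_NE_N(2z,a/2)$.

The Hamiltonian with charges $2z_k$ is a convex combination, with coefficients $z_k/Z$, of translates of the atomic Hamiltonian with charge $2Z$. So it is bounded below by the ground state energy of this atom. By (b), for the atom it suffices to consider $N<4Z+1$. Drop the repulsion. The one-particle levels are then $-Z^2/m^2$, $m=1,2,\dots$, so the atomic energy is at least $-NZ^2$. This proves (i).

For fermions the $m$-th level holds $2m^2$ particles. Thus at most $CN^{1/3}$ levels are occupied, and each contributes at least $-2Z^2$. This proves (ii).

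For (iii), apply (b) and (c) to the molecule $(2z,a/2)$. Its nuclear repulsion is $8U$, and only $N<4Z+M\le5\sum_kz_k^{7/3}$ need be considered. ∎

**Proposition 4.2.** *For a bound state of a molecule and any $r>0$, the number $n_r=\int_{B_r}\rho$ satisfies*
$$n_r(n_r-1)\le8r\mathcal E.\tag{4.2}$$

*Proof.* Let $E$ be the eigenvalue. By (a) and (4.1),
$$0\ge E\ge-\mathcal E+\tfrac12\mathsf m(W_N).$$
Two points of $B_r$ are at distance at most $2r$. So (2.7), with $\varphi$ the indicator function of $B_r$, gives $\mathsf m(W_N)\ge n_r(n_r-1)/(4r)$. ∎

### 4.2. Main theorems

**Theorem 4.3.** *Let $V$ satisfy (1.3); in particular, $V$ may be the potential of any molecule. There is a constant $N_*$, depending only on $V$, with the following properties.*

(i) *If $N>N_*$, then $H_N$ has no eigenvalues.*

(ii) *For every $N$, every normalized $\Psi_0\in H^2$, and all $t>0$ and $R\ge1$, the density averaged over $[0,t]$ satisfies*
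$$\int_{B_R}\rho\le N_*\bigl(1+R\beta^{1/2}\bigr),\tag{4.3}$$
*where $\beta=O(t^{-1})$ is given by (2.5).*

(iii) *For every $N$, every normalized $\Psi_0\in L^2$ and every $R>0$,*
$$\limsup_{t\to\infty}\frac1t\int_0^t\sum_{j=1}^N\bigl\|\mathbf 1_{B_R}(x_j)\,e^{-isH_N}\Psi_0\bigr\|^2\,ds\le N_*.\tag{4.4}$$

*Proof.* We begin with (ii). Constants $C$ depend only on $V$. Take $L=L_0$ in Proposition 3.1, and put $m=\int\theta v\rho$. Since $\theta=1$ outside $B_{2L_0}$,
$$\int v\rho\le m+5L_0^2\,n.$$
Since $v\ge\theta v$, inequality (2.7) shows that the left side of (3.2) is at least $\frac14(m^2-m)$. Hence
$$m^2\le C(m+n+\beta R^2).$$
By Proposition 3.3, it follows that $m+n\le C(1+R\beta^{1/2})$. As $v\ge\frac12$ on $B_R$, we obtain (4.3).

For a bound state, (4.3) holds with $\beta=0$. Letting $R\to\infty$ gives $N\le N_*$, which is (i).

For $\Psi_0\in H^2$, (iii) follows from (4.3) as $t\to\infty$. On the unit sphere of $L^2$, the time average in (4.4) is a Lipschitz function of $\Psi_0$ with constant $2N$, uniformly in $t$. So (4.4) extends to all normalized $\Psi_0\in L^2$. ∎

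**Theorem 4.4.** *Suppose that the molecule (1.2) has a bound state with $N$ electrons. Then for every $\varepsilon\in(0,1]$*
$$N\le\max\Bigl\{\,4(1+\varepsilon)Z+1,\ \ 30\,(D\mathcal E/\varepsilon)^{1/2},\ \ 20\,(c_0\mathcal E/\varepsilon)^{1/3}\Bigr\}.\tag{4.5}$$
*For a fermionic bound state one may use the fermionic value of $\mathcal E$.*

*Proof.* Suppose that $N>4(1+\varepsilon)Z+1$; in particular $N\ge2$. Put
$$L=\varepsilon^{-1}\max\bigl(10D,\ 90c_0/N\bigr).$$
For $|x|\ge L$ we have $|\nabla V|\le Z(|x|-D)^{-2}$. Hence
$$Z_L\le Z(1-\varepsilon/10)^{-2}\le(1+\varepsilon/4)Z,$$
and
$$\frac{N-1}4-Z_L\ge\frac{N-1}4\Bigl(1-\frac{1+\varepsilon/4}{1+\varepsilon}\Bigr)\ge\frac{3\varepsilon N}{64}.$$
Corollary 3.2 now gives
$$\int\theta\rho\le\frac{64c_0}{3\varepsilon L}\le\frac N4.$$
Thus $n_{2L}\ge3N/4$ and $n_{2L}-1\ge N/4$. By Proposition 4.2, $3N^2/16\le16L\mathcal E$, so $N^2\le86L\mathcal E$. According to the value of $L$, either
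$$N^2\le860\,D\mathcal E/\varepsilon\qquad\text{or}\qquad N^3\le7740\,c_0\mathcal E/\varepsilon.$$
In both cases (4.5) holds. ∎

**Corollary 4.5.** *Suppose that the molecule (1.2) has a bound state with $N$ electrons. In (i) and (ii), $C$ is an absolute constant.*

(i) *Without any symmetry assumption, $N\le C(1+Z)\bigl(1+(DZ)^{1/2}\bigr)$.*

(ii) *In the fermionic case with $Z\ge1$,*
$$N\le C\bigl(Z+Z^{7/6}D^{1/2}\bigr).\tag{4.6}$$
*Moreover, $N\le(4+o(1))Z$ if $Z\to\infty$ and $DZ^{1/3}\to0$.*

(iii) *In the fermionic case, let $1\le z_k\le z_*$, let $|a_k-a_l|\ge\ell$ for $k\ne l$, and let $D\le\gamma M^{1/3}$, as for a piece of a crystal. Then $N\le C(z_*,\ell,\gamma)\,Z$, uniformly in the number of nuclei.*

*Proof.* Statement (i) and inequality (4.6) follow from (4.5) with $\varepsilon=1$ and Proposition 4.1(i),(ii). In the limit described in (ii), the last two entries of (4.5) are $o(Z)$ for each fixed $\varepsilon$.

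In case (iii), the $j$-th nearest neighbour of any nucleus is at distance at least $c\,\ell j^{1/3}$. Hence $U\le Cz_*^2\ell^{-1}M^{5/3}$. Proposition 4.1(iii) gives $\mathcal E\le CM^{5/3}$, and so $D\mathcal E\le CM^2\le CZ^2$, with constants depending on $z_*,\ell,\gamma$. Now apply (4.5). ∎

### 4.3. Discussion

**Remark 4.6.** (i) The proof of Theorem 4.3 uses neither the results (a)–(c) nor unique continuation. Proposition 3.3 also bounds the densities of all bound states, for all $N$, by one constant depending only on $V$.

(ii) A molecular Hamiltonian has no singular continuous spectrum [13]. Hence its spectrum is purely absolutely continuous when $N>N_*$.

**Remark 4.7.** Our bounds grow with the size $D$ of the molecule, while Lieb's bound for ground states does not. We do not prove a bound for all bound states in terms of $Z$ and $M$ alone, and we do not know whether one holds.

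## Appendix A. Convex weights

### A.1. Weights with a moving centre

**Proposition A.1.** *Let $f(x)=(\delta^2+|x-b|^2)^{1/2}$.*

(i) *The function $f$ is admissible, and*
$$|\nabla f|\le1,\qquad0\le\Delta f\le\frac2{|x-b|},\qquad-\Delta^2f=8\pi\,\phi_\delta(x-b),\tag{A.1}$$
*where $\phi_\delta(x)=\frac{15}{8\pi}\,\delta^{-3}\langle x/\delta\rangle^{-7}$ has integral $1$.*

(ii) *If $b=0$ and $\delta=1$, then*
$$f''(x)\ge\langle x\rangle^{-3}I,\qquad k_f(x,y)\ge\tfrac12\langle x\rangle^{-2}\langle y\rangle^{-2}.\tag{A.2}$$

*Proof.* Let $r=|x-b|$. Then $|\nabla f|=r/f$, and the eigenvalues of $f''$ are $f^{-1}$, $f^{-1}$ and $\delta^2f^{-3}$. This gives convexity and the first inequality of (A.2). From
$$\Delta f^p=p(p+1)f^{p-2}-p(p-2)\delta^2f^{p-4}$$
we find
$$\Delta f=(2r^2+3\delta^2)f^{-3},\qquad\Delta^2f=-15\delta^4f^{-7}.$$
Statement (i) follows, since $r^2(2r^2+3\delta^2)^2\le4(r^2+\delta^2)^3$ and $\int_0^\infty r^2(1+r^2)^{-7/2}dr=2/15$.

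To prove the second inequality of (A.2), put $p=\langle x\rangle$ and $q=\langle y\rangle$. Then
$$\Bigl(\frac xp-\frac yq\Bigr)\cdot(x-y)=\frac{p+q}{pq}\,(pq-1-x\cdot y),\qquad p^2q^2-(1+x\cdot y)^2=|x-y|^2+|x\times y|^2.$$
The second identity gives $|1+x\cdot y|\le pq$, and then $pq-1-x\cdot y\ge|x-y|^2/(2pq)$. Therefore
$$k_f(x,y)\ge\frac{p+q}{2p^2q^2|x-y|}\ge\frac1{2p^2q^2}.\qquad∎$$

### A.2. Cubic weights vanishing on a ball

We regard the functions (3.1) as functions of $r=|x|$, and put
$$g(r)=r^2v(r),\qquad h=\theta g,\qquad f(x)=\int_0^{|x|}h(r)\,dr.$$
The profile $g$ and inequality (A.6) below are due to Lenzmann and Lewin [4]. The purpose of (A.4) is to show that the factor $\theta$ costs nothing in their constant.

**Proposition A.2.** *The function $f$ is admissible. With a constant $c_0$ independent of $L$ and $R$,*
$$|\nabla f|\le R^2,\qquad\tfrac12|\Delta^2f|\le c_0L^{-1}v,\tag{A.3}$$
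$$k_f(x,y)\ge\tfrac14\bigl(\theta(x)+\theta(y)\bigr)v(x)v(y).\tag{A.4}$$

*Proof.* The function $h$ is non-negative, non-decreasing and at most $R^2$, and it vanishes for $r\le L$. So $f$ is smooth and convex. Moreover $|h^{(j)}|\le C_jr^{2-j}v$, with constants independent of $L$ and $R$. This gives admissibility. Since $\Delta^2f=h'''+4h''/r$, it also gives (A.3).

By symmetry and continuity it suffices to prove (A.4) for $r=|x|>s=|y|>0$. Let $d=|x-y|$, $\hat x=x/r$ and $\hat y=y/s$. Then
$$\hat x\cdot(x-y)=\frac{d^2+r^2-s^2}{2r},\qquad\hat y\cdot(y-x)=\frac{d^2+s^2-r^2}{2s}.$$
Since $d\le2r$, the first identity implies
$$\frac{\hat x\cdot(x-y)}{d^3}\ge\frac1{2rd}\ge\frac1{4r^2}.\tag{A.5}$$

The two identities also show that
$$k_0:=\frac{(g(r)\hat x-g(s)\hat y)\cdot(x-y)}{d^3}=\frac{\alpha_1}{d}+\frac{\alpha_2}{d^3},$$
where $\alpha_1>0$ and $\alpha_2$ depend only on $r$ and $s$. The derivative of this expression in $d$ changes sign at most once, from plus to minus. So its minimum over $r-s\le d\le r+s$ is attained at an endpoint. The endpoint values are
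$$\frac{g(r)-g(s)}{(r-s)^2}=\frac{r+s}{r-s}\,v(r)v(s),\qquad\frac{g(r)+g(s)}{(r+s)^2}\ge\frac{r^2+s^2}{(r+s)^2}\,v(r)v(s).$$
Hence
$$k_0\ge\tfrac12v(r)v(s).\tag{A.6}$$

Finally, by (A.5) and (A.6),
$$k_f=\theta(s)k_0+\bigl(\theta(r)-\theta(s)\bigr)g(r)\frac{\hat x\cdot(x-y)}{d^3}\ge\tfrac12\theta(s)v(r)v(s)+\tfrac14\bigl(\theta(r)-\theta(s)\bigr)v(r).$$
As $v(s)\le1$, this proves (A.4). ∎
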